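\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\hh}{\tfrac12}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

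\begin{document}

\title{Gauged Gromov-Witten theory for small curves of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the small-area limit of the symplectic vortex equations on a curve of any genus. A limit is a flat connection with a stable holomorphic section. Its average moment map satisfies a linear condition that takes three different forms, in genus zero, in genus one, and in higher genus. Every regular solution of the limiting equations is a limit. For K\"ahler targets we remove the regularity hypothesis in genus zero, and in positive genus we replace it by a necessary and sufficient condition when the section has finite stabilizer. For projective targets we determine which bundles carry a semistable gauged map, and deduce the optimal area, uniform in the degree, below which Mundet semistability agrees with zero-area semistability.
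\end{abstract}

\maketitle

\section{Introduction}

Gauged Gromov-Witten invariants count solutions of the vortex equations on a fixed curve, and both the solutions and the counts change with the area of the curve. Gonzalez and Woodward \cite{GW} described what happens when the curve is a sphere whose area shrinks to zero. Here we treat curves of every genus, and in the algebraic case we find exactly how small the area has to be.

Let $K$ be a compact connected Lie group with an invariant inner product on its Lie algebra $\fk$. Let $X$ be a compact Hamiltonian $K$-manifold with moment map $\Phi: X \to \fk$ and an invariant compatible almost complex structure $J$. Let $\Sigma$ be a compact connected Riemann surface of genus $g$ and area one, and $P \to \Sigma$ a principal $K$-bundle. A {\em nodal gauged holomorphic map} $(A,u)$ consists of a connection $A$ on $P$ and a stable holomorphic map $u$ to $P(X) = P \times_K X$. The map $u$ is made of a section $u_0$, its {\em principal component}, and trees of spheres in the fibers. The pair is a {\em polystable $\rho$-vortex} if
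\begin{equation} \label{vortex}
 *F_A + \rho\, u_0^* \Phi = 0 .
\end{equation}
The parameter $\rho > 0$ plays the role of the area. See \cite{Mu2, CGMS, Ott} for the foundations and Gaio-Salamon \cite{GS} for the limit $\rho \to \infty$.

For $g = 0$, Theorem 1.1 of \cite{GW} says that as $\rho \to 0$ a subsequence of vortices converges to a stable map with $\int_\Sigma u_0^* \Phi = 0$, and that every regular stable solution of this equation is such a limit. J.~Wehrheim \cite{JW} had a similar result for abelian groups and aspherical targets. The related dissolving limit of abelian vortices with linear target is studied in \cite{BM, MR}.

In positive genus the connection still becomes flat, but the average moment map need not tend to zero. The connection can move a distance $\sqrt{\rho}$ in a harmonic direction, and the resulting curvature has the same order as the second term of \eqref{vortex}. For a flat connection $A$, let $\fk_A$ be the Lie algebra of parallel sections of the adjoint bundle $P(\fk)$, let $\pi_A$ be the $L^2$ projection onto $\fk_A$, and let $\cH_A$ be the space of harmonic one-forms with values in $P(\fk)$. Put
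$$ q_A(\alpha) = \hh \pi_A {*[\alpha \wedge \alpha]} \quad (\alpha \in \cH_A), \qquad \phi_A(u) = \pi_A (u_0^* \Phi). $$
A nodal gauged holomorphic map with flat connection will be called a {\em flat pair}. It is a {\em zero-area vortex} if
\begin{equation} \label{zero}
 q_A(\alpha) + \phi_A(u) = 0 \quad \text{for some } \alpha \in \cH_A .
\end{equation}
It is a {\em small-area limit} if it is the limit of a sequence of polystable $\rho_\nu$-vortices with $\rho_\nu \to 0$. Write $\fz(\cdot)$ for the center of a Lie algebra.

\begin{theorem} \label{limit}
Let $X$ be a compact Hamiltonian $K$-manifold and let $\Sigma$ have any genus $g$.
\begin{enumerate}
\item[(a)] Let $(A_\nu,u_\nu)$ be polystable $\rho_\nu$-vortices on $P$ of fixed homology class, with $\rho_\nu \to 0$. After gauge transformations, a subsequence converges to a zero-area vortex.
\item[(b)] A flat pair $(A,u)$ is a zero-area vortex if and only if $\phi_A(u)$ is orthogonal to
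$$ \fc_A = \begin{cases} \fk_A = \fk & \text{if } g = 0, \\ \fz(\fk_A) & \text{if } g = 1, \\ \fz(\fk) & \text{if } g \ge 2. \end{cases} $$
\item[(c)] Every regular zero-area vortex (Definition \ref{regular}) is a small-area limit.
\end{enumerate}
\end{theorem}

For $g = 0$ this is the theorem of Gonzalez and Woodward. At the other extreme, if $g \ge 2$ and $K$ is semisimple, no condition on the moment map survives: every flat pair with surjective Cauchy-Riemann operator is a small-area limit.

It is natural to hope that the word ``regular'' can be deleted from (c). For K\"ahler targets this is true in genus zero and false in every positive genus. The obstruction is measured by a cone $\cC(A,u) \subset \fc_A^\perp \subset \fk_A$. It records the values of $q_A$ along those deformations of the holomorphic bundle to which $u$ extends (Definition \ref{cone}).

\begin{theorem} \label{kahler}
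Suppose that $J$ is integrable, and let $(A,u)$ be a flat pair.
\begin{enumerate}
\item[(a)] If $\phi_A(u) = 0$ then $(A,u)$ is a small-area limit. Hence in genus zero the small-area limits are exactly the zero-area vortices, with no hypothesis of regularity or on stabilizers.
\item[(b)] If $(A,u)$ is a small-area limit then $-\phi_A(u) \in \cC(A,u)$. The converse holds if $(A,u_0)$ has finite stabilizer.
\end{enumerate}
For every $g \ge 1$ there is a zero-area vortex, with K\"ahler target and with $(A,u_0)$ of finite stabilizer, that is not a small-area limit.
\end{theorem}

Now let $G$ be the complexification of $K$ and let $X \subset \PP(V)$ be a smooth connected projective $G$-variety. Vortices then correspond to gauged maps satisfying a stability condition of Mundet \cite{Mu1}. The semistable ones form stacks $\Mbar_n^G(\Sigma,X,d)_\rho$, over which the gauged Gromov-Witten invariants are integrals. Theorem 1.2 of \cite{GW} identifies these stacks for $g = 0$ and small $\rho$, under a sufficient bound on $\rho \sup |\Phi|$.

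Let $\Pi \subset \ft$ be the moment polytope of $X$ for a maximal torus. Let $\tau(P) \in \ft$ be the Harder-Narasimhan type of a $G$-bundle $P$, and $\cT_g$ the set of Weyl conjugates of all such types. It is described explicitly in Section \ref{mundet}. Define
\begin{equation} \label{rho0}
 \rho_0 = \inf \{ \rho > 0 \ | \ {-\rho} \Pi \text{ contains a non-zero point of } \cT_g \} \in (0,\infty].
\end{equation}
We call $(P,u)$ {\em $0$-semistable} if $\tau(P) = 0$ and $u$ has non-positive Hilbert-Mumford weight for every weighted parabolic reduction of degree zero (Definition \ref{zeross}).

\begin{theorem} \label{wall}
Let $X$ be a smooth connected projective $G$-variety as above and let $\Sigma$ have any genus.
\begin{enumerate}
\item[(a)] For any $\rho > 0$, a $G$-bundle $P$ carries a $\rho$-semistable gauged map if and only if $\tau(P) \in -\rho \Pi$.
\item[(b)] If $0 < \rho < \rho_0$, a gauged map of any class is $\rho$-semistable if and only if it is $0$-semistable. Thus
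$$ \Mbar_n^G(\Sigma,X,d)_\rho = \Mbar_n^G(\Sigma,X,d)_0 \quad \text{for all } n \text{ and } d, $$
compatibly with obstruction theories, and the invariants agree whenever they are defined.
\item[(c)] The bound is optimal: if $\rho_0$ is finite, some $\rho_0$-semistable gauged map is not $0$-semistable.
\end{enumerate}
\end{theorem}

For instance, for $SL_n$ acting on $\PP^{n-1}$ the threshold is $n$ in genus zero and $n/(n-1)$ in every positive genus. The abelianization formula of \cite[Theorem 1.3]{GW}, which is taken further in genus zero in \cite{GW2}, does not extend as it stands: it fails in every positive genus (Example \ref{abel}).

Several ingredients come from earlier work. The quadratic local model for flat connections behind Lemma \ref{exact} is due to Arms-Marsden-Moncrief \cite{AMM}, Goldman-Millson \cite{GM} and Huebschmann \cite{Hu}. The genus one case of Proposition \ref{image} is the Lie algebra form of Got\^o's commutator theorem \cite{Go}. The positivity used in Section \ref{integrable} is that of Mundet's correspondence \cite{Mu1}. For stable pairs, a chamber lying over the semistable bundles is familiar from Bradlow-Daskalopoulos \cite{BD} and Thaddeus \cite{Th}. Reduction of semistability to finitely many tests appears in Schmitt \cite{Sc}, and finiteness of the set of walls in a fixed class in Gonzalez-Solis-Woodward \cite{GSW}. Halpern-Leistner and Fernandez Herrero \cite{HF} stratify the stack of gauged maps in any genus, bound the degrees of semistable maps, and compare the optimal destabilizing filtration with the Harder-Narasimhan filtration. What Theorem \ref{wall} adds is the exact set of types that occur and the exact threshold.

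We do not decide which non-regular zero-area vortices are limits when $J$ is not integrable. Nor do we prove the converse in Theorem \ref{kahler}(b) when $\phi_A(u) \ne 0$ and the stabilizer is infinite.

As to notation, $p > 2$ is fixed, $\Vert \cdot \Vert_{k,p}$ is the $W^{k,p}$ norm, $\lan \, , \ran$ is the $L^2$ inner product, and $\Delta_B = d_B^* d_B$ on sections of $P(\fk)$. Markings play no part in the analysis and are omitted there.

\section{Vortices and Mundet stability}

\subsection{Nodal vortices}

A connection $A$ and the structure $J$ determine an almost complex structure $J_A$ on $P(X)$. In a nodal gauged holomorphic map, $u : \hat\Sigma \to P(X)$ is a stable $J_A$-holomorphic map from a nodal curve of arithmetic genus $g$, of degree one over $\Sigma$. It has a homology class $d \in H_2^K(X,\Z)$. For a $\rho$-vortex, the energy identity \cite{CGMS} states that
\begin{equation} \label{energy}
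 \lan [\omega_K], d \ran = \hh \int_\Sigma \left( |d_A u_0|^2 + \rho^{-1} |F_A|^2 + \rho |u_0^* \Phi|^2 \right) + \text{(area of the bubbles)},
\end{equation}
where $[\omega_K]$ is the equivariant symplectic class.

We write $(A_\nu,u_\nu) \to (A,u)$ if $A_\nu \to A$ in $W^{1,p}$ and $u_\nu$ Gromov converges to $u$. The latter means convergence after reparametrization, uniformly and in $W^{1,p}_{\rm loc}$ away from the nodes \cite[Definition 1.6]{IS}. The principal components then converge pointwise off a finite set, so $u_{\nu,0}^* \Phi \to u_0^* \Phi$ in $L^p$. Convergence is preserved by gauge transformations that tend to the identity in $W^{2,p} \subset C^1$. The same holds for complex gauge transformations when $J$ is integrable.

A connection $A + a$ is in {\em Coulomb gauge} relative to a smooth connection $A$ if $d_A^* a = 0$. By the implicit function theorem, a connection $W^{1,p}$-close to $A$ can be put in this gauge by a transformation $W^{2,p}$-close to the identity. A vortex of class $W^{1,p}$ in Coulomb gauge is smooth by elliptic bootstrapping \cite[Section 3]{CGMS}. It therefore suffices to construct vortices of class $W^{1,p}$.

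\subsection{Semistable gauged maps} \label{mundet}

Let $X \subset \PP(V)$ be as in Theorem \ref{wall}. Fix a maximal torus $T$ of $G$ inside a Borel subgroup, with Weyl group $W$ and cocharacter lattice $\ft_\Z$. Identify $\ft = \ft_\Z \otimes \R$ with its dual by the invariant inner product $(\, , )$. The polytope $\Pi$ is the convex hull of the weights of $T$ that occur in vectors lying over $X$. It is $W$-invariant. Put
$$ m(\lambda) = \min_{\chi \in \Pi} (\chi,\lambda), \qquad N = \max_{\chi \in \Pi} |\chi|. $$

All parabolic subgroups are standard. If $R$ is parabolic with Levi subgroup $L \supset T$, let $\ft_L \subset \ft$ be the subspace fixed by the Weyl group of $L$, and $\ft_R^+$ its set of dominant elements. A dominant $\lambda$ lies in the relative interior of $\ft_R^+$ for a unique $R = R_\lambda$. A reduction $\sigma$ of a $G$-bundle $P$ to $R$ has a {\em degree} $\theta(\sigma) \in \ft_L$: for a character $\chi$ of $R$, the associated line bundle has degree $(\theta(\sigma),\chi)$. The vector $\theta(\sigma)$ lies in the projection of $\ft_\Z$ to $\ft_L$, hence in $|W|^{-1} \ft_\Z$.

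A {\em test} is a pair $(\sigma,\lambda)$ with $\lambda \in \ft_R^+$. Given a gauged map $(P,u)$, trivialize the reduction over a Zariski open set. Then $u_0$ becomes a map to $X$. Let $\Xi_\sigma \subset \Pi$ be the set of weights occurring in its generic value, and define
$$ \deg(\sigma,\lambda) = (\theta(\sigma),\lambda), \qquad w(\sigma,\lambda) = \min_{\chi \in \Xi_\sigma} (\chi,\lambda), \qquad \mu_\rho = \deg + \rho\, w. $$
The {\em weight} $w$ is independent of the trivialization, because $R$ preserves the sum of the weight spaces of $V$ with $(\chi,\lambda) \ge a$, for each $a$. Neither $\deg$ nor $w$ changes if $\sigma$ is replaced by the induced reduction to a larger $R'$ with $\lambda \in \ft_{R'}^+$. From the definition,
\begin{equation} \label{lip}
 w(\sigma,\lambda') \ge w(\sigma,\lambda) + m(\lambda' - \lambda) \ge w(\sigma,\lambda) - N |\lambda' - \lambda| .
\end{equation}

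\begin{definition}
The gauged map $(P,u)$ is {\em $\rho$-semistable} if $\mu_\rho(\sigma,\lambda) \le 0$ for all tests.
\end{definition}

Up to sign conventions this is Mundet's condition as stated in \cite[Section 2.3]{GW}. Allowing real $\lambda$ makes no difference, by continuity. The stack $\Mbar_n^G(\Sigma,X,d)_\rho$ is the open substack of $\rho$-semistable objects in the Artin stack of all $n$-marked nodal gauged maps of class $d$. Its obstruction theory is the restriction of one that does not involve $\rho$ \cite[Section 2.3]{GW}.

We recall Harder-Narasimhan theory from \cite[Section 10]{AB} and \cite[Theorem 2.3.3]{Sch}. Every $G$-bundle $P$ has a unique {\em canonical reduction}, characterized by two properties: its degree $\tau(P)$ is dominant with parabolic subgroup $R_{\tau(P)}$, and its Levi bundle is semistable. Every test satisfies
\begin{equation} \label{hn}
 \deg(\sigma,\lambda) \le (\tau(P),\lambda).
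\end{equation}

By Grothendieck's splitting theorem $\cT_0 = \ft_\Z$. For $g \ge 1$, the set $\cT_g$ is the union of the projections of $\ft_\Z$ to $\ft_L$, over all Levi subgroups $L \supset T$. To see that a dominant $t$ in this union is a type, note that it is the degree of a bundle for the Levi subgroup of $R_t$. For $g \ge 1$ the unstable strata have positive codimension \cite[Section 10]{AB}, so this bundle can be chosen semistable. The induced $G$-bundle then has type $t$.

In every genus $\cT_g$ is discrete, and it contains the Harder-Narasimhan type of every bundle for a Levi subgroup. Since $\Pi$ is compact, the infimum \eqref{rho0} is positive, and it is attained if it is finite.

\section{Vortices with zero area in arbitrary genus}

\subsection{The limiting equation}

Let $A$ be flat. The Hodge decomposition gives $\ker d_A^* = \cH_A \oplus {*d_A} \Omega^0(\Sigma,P(\fk))$. The following identity has no error term.

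\begin{lemma} \label{exact}
If $a \in W^{1,p}$ satisfies $d_A^* a = 0$ and has harmonic part $\alpha$, then
$$ \pi_A {*F_{A+a}} = \hh \pi_A {*[a \wedge a]} = q_A(\alpha). $$
\end{lemma}

\begin{proof}
Let $\xi \in \fk_A$ and put $\Omega(a,a') = \lan *a, a' \ran$. By Stokes' theorem $\lan *d_A a, \xi \ran = 0$. This gives the first equality, and by invariance of the inner product
\begin{equation} \label{moment}
 \lan *F_{A+a}, \xi \ran = \hh \Omega([\xi,a],a).
\end{equation}
Write $a = \alpha + {*d_A b}$. Since $\xi$ is parallel, $[\xi,\alpha]$ is harmonic and $[\xi, *d_A b] = *d_A[\xi,b]$. Now $\Omega(*d_A b', \cdot) = -\lan d_A b', \cdot \ran$ vanishes on $\ker d_A^*$ for every $b'$, and $\Omega$ is antisymmetric. So only the term $\hh \Omega([\xi,\alpha],\alpha)$ remains in \eqref{moment}.
\end{proof}

\begin{proposition} \label{image}
The image of $q_A$ is the linear subspace $\fc_A^\perp \subset \fk_A$. If $g \ge 2$, each point of $\fc_A^\perp$ has a preimage at which the derivative of $q_A$ maps onto $\fc_A^\perp$.
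\end{proposition}

\begin{proof}
For $g = 0$ we have $\cH_A = 0$ and $\fk_A = \fk$. Let $g \ge 1$, and let $H$ be the identity component of the stabilizer of $A$. Evaluation at a point embeds $H$ in $K$. The Hodge star makes $\cH_A$ a unitary representation of $H$, isomorphic up to complex conjugation to $H^{0,1}(\Sigma,P(\fg))$.

Decompose $P(\fg) = \bigoplus U_j \otimes E_j$, where the $U_j$ are the irreducible representations of $H$ and the $E_j$ are flat unitary bundles. Riemann-Roch gives $h^1(E_j) = h^0(E_j) + (g-1) \operatorname{rank} E_j$. Holomorphic sections of a flat unitary bundle are parallel, so $H^0(P(\fg)) = \fk_A \otimes \C$. Hence there is a unitary isomorphism of representations
$$ \cH_A \cong Y \otimes \C, \qquad Y = \fk_A \oplus \fk^{\oplus (g-1)}. $$
By \eqref{moment}, for $x,y \in Y$ and $\xi \in \fk_A$,
$$ \lan q_A(x + iy), \xi \ran = \lan \xi \cdot x, y \ran . $$
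For fixed $x$ this is linear in $y$, with image the orthogonal complement of the annihilator $\mathfrak{a}_x = \{ \xi \in \fk_A \, | \, \xi \cdot x = 0 \}$. Since $\fc_A$ acts trivially on $Y$, the image of $q_A$ lies in $\fc_A^\perp$.

Let $g = 1$ and $\eta \in \fc_A^\perp = [\fk_A,\fk_A]$. By Kostant's convexity theorem \cite{Ko}, the projection of the adjoint orbit of $\eta$ to a Cartan subalgebra is the convex hull of a Weyl orbit, and this hull contains $0$. So some Cartan subalgebra of $\fk_A$ is orthogonal to $\eta$. For a regular element $x$ of it, $\eta \in \mathfrak{a}_x^\perp$.

Let $g \ge 2$. Choose $x_1 \in \fk_A$ regular, with centralizer $\mathfrak{a} \subset \fk_A$. Choose $x_2 \in \fk$ with a non-zero component in every weight space of $\mathfrak{a}$. An element of $\fk_A$ that annihilates $x = (x_1,x_2,0,\ldots,0)$ lies in $\mathfrak{a}$ and acts trivially on $\fk$. Thus $\mathfrak{a}_x = \fz(\fk)$, and the linear map $y \mapsto q_A(x+iy)$ is onto $\fc_A^\perp$.
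\end{proof}

This proves Theorem \ref{limit}(b).

Let $D_u$ be the linearized Cauchy-Riemann operator of a flat pair, with the nodal domain held fixed. It acts on $W^{1,p}$ sections of $u^* T^{\rm vert} P(X)$ that agree at the nodes, and takes values in the $(0,1)$-forms of class $L^p$ on the components. Let $E_u v = \pi_A (d\Phi(v|_\Sigma))$ be the derivative of $\phi_A$.

\begin{definition} \label{regular}
A zero-area vortex is {\em regular} if for some solution $\alpha$ of \eqref{zero} the map
$$ (\beta,v) \mapsto \big( dq_A(\alpha) \beta + E_u v, \ D_u v \big), \qquad \beta \in \cH_A, $$
is onto the direct sum of $\fk_A$ and the space of $(0,1)$-forms.
\end{definition}

In genus zero this follows from regularity in the sense of \cite{GW}. If $g \ge 2$ and $K$ is semisimple, it is equivalent to surjectivity of $D_u$, by Proposition \ref{image}.

\subsection{The cone of a flat pair}

On $\fk_A^\perp$ the operator $*d_A {*d_A} = -\Delta_A$ is invertible. By the implicit function theorem, the connections $B$ near $A$ that satisfy
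\begin{equation} \label{slice}
 d_A^* (B - A) = 0, \qquad (1 - \pi_A) {*F_B} = 0
\end{equation}
form a family $A(\alpha)$, parametrized by the harmonic part $\alpha$ of $B - A$ in a neighborhood of $0 \in \cH_A$. This is the Kuranishi family of the holomorphic bundle defined by $A$. By Lemma \ref{exact},
\begin{equation} \label{kur}
 *F_{A(\alpha)} = q_A(\alpha).
\end{equation}

\begin{definition} \label{cone}
For a flat pair $(A,u)$, the cone $\cC(A,u)$ is the set of limits
$$ \lim_{\nu \to \infty} t_\nu\, q_A(\alpha_\nu), $$
where $t_\nu \to +\infty$, $\alpha_\nu \to 0$, and there are nodal gauged holomorphic maps $(A(\alpha_\nu), v_\nu)$ converging to $(A,u)$.
\end{definition}

The cone contains $0$ and lies in $\fc_A^\perp$. It equals $\fc_A^\perp$ if $u$ extends continuously over the whole family, as happens when $D_u$ is onto. Its definition involves only a finite-dimensional family of Cauchy-Riemann problems, and not $\Phi$ or $\rho$.

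\subsection{Zero-area semistability}

\begin{definition} \label{zeross}
A gauged map $(P,u)$ with projective target is {\em $0$-semistable} if $\tau(P) = 0$ and $w(\sigma,\lambda) \le 0$ for every test with $\deg(\sigma,\lambda) = 0$. These maps form the stack $\Mbar_n^G(\Sigma,X,d)_0$.
\end{definition}

In genus zero, $\tau(P) = 0$ means that $P$ is trivial, and a test of degree zero is then given by a constant reduction to $R_\lambda$. So this is the definition of \cite[Section 3.3]{GW}. If $G$ is semisimple and $P$ is stable, the only tests of degree zero have $\lambda = 0$, and every $u$ is $0$-semistable.

\section{The zero-area limit}

\subsection{Mundet stability for small area}

The first lemma restricts the bundles that can occur, both in a semistable map and in the graded objects that appear at a wall.

\begin{lemma} \label{key}
Let $(P,u)$ be $\rho$-semistable, and let $\sigma$ be a reduction to $R_\lambda$ with $\mu_\rho(\sigma,\lambda) = 0$. Let $\tau'$ be the Harder-Narasimhan type of the Levi bundle of $\sigma$. Then $\tau' \in -\rho \Pi$ and $(\tau',\lambda) = \deg(\sigma,\lambda)$. In particular, taking $\lambda = 0$, we have $\tau(P) \in -\rho \Pi$.
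\end{lemma}

\begin{proof}
Let $L$ be the Levi subgroup of $R_\lambda$. The canonical reduction of the $L$-bundle refines $\sigma$ to a reduction $\sigma'$ of $P$ to a parabolic subgroup $R' \subset R_\lambda$, with Levi subgroup $M$ say, and $\theta(\sigma') = \tau'$. This gives the equality. Note that $\tau' \in \ft_M$, and that $\tau'$ is dominant for $L$.

Let $y$ be the point of $Q = -\rho \Pi$ nearest to $\tau'$, and put $\eta = \tau' - y$. Then
\begin{equation} \label{near}
 (y' - y, \eta) \le 0 \quad \text{for all } y' \in Q, \qquad \text{so} \quad \rho\, m(\eta) = -(y,\eta).
\end{equation}
Since $Q$ is $W$-invariant and $y$ is unique, $\eta \in \ft_M$.

We claim that $(\gamma,\eta) \ge 0$ for every simple root $\gamma$ of $L$. If $(\gamma,y) \le 0$, this follows from $(\gamma,\tau') \ge 0$. If $(\gamma,y) > 0$, it follows from \eqref{near} with $y'$ the reflection of $y$ in $\gamma$. The remaining simple roots of $G$ are strictly positive on $\lambda$. Hence $\lambda + \epsilon \eta \in \ft_{R'}^+$ for small $\epsilon > 0$. By semistability, \eqref{lip} and \eqref{near},
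$$ 0 \ge \mu_\rho(\sigma', \lambda + \epsilon \eta) \ge \mu_\rho(\sigma,\lambda) + \epsilon \big( (\tau',\eta) + \rho\, m(\eta) \big) = \epsilon |\eta|^2 . $$
So $\eta = 0$.
\end{proof}

Next we cut down the set of tests. Let $\omega_i \in \ft_G^\perp$ be the basis dual to the simple roots. Then $\ft_R^+ = \ft_G + \sum_{i \in I_R} \R_{\ge 0}\, \omega_i$ for a set of indices $I_R$. For $r > 0$, call a reduction $\sigma$ to $R$ {\em $r$-bounded} if
$$ (\theta(\sigma),\omega_i) \ge - r N |\omega_i| \quad \text{for all } i \in I_R. $$

\begin{lemma} \label{finite}
Fix a bundle $P$ and $r > 0$.
\begin{enumerate}
\item[(a)] The $r$-bounded reductions of $P$ have finitely many degrees and are parametrized by a scheme of finite type.
\item[(b)] For $0 < \rho \le r$ and any $u$, it suffices to check $\rho$-semistability on $r$-bounded reductions.
\item[(c)] For each $u$ there are finitely many tests $f_1,\ldots,f_k$ with the following property: for $0 < \rho \le r$, the map $(P,u)$ is $\rho$-semistable if and only if $\mu_\rho(f_j) \le 0$ for all $j$.
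\end{enumerate}
\end{lemma}

\begin{proof}
(a) The component of $\theta(\sigma)$ in $\ft_G$ depends only on $P$. The numbers $(\theta(\sigma),\omega_i)$ are bounded below by definition and above by \eqref{hn}. So $\theta(\sigma)$ lies in a bounded subset of a lattice. The sections of $P/R$ of a given degree have a fixed Hilbert polynomial, so they form a scheme of finite type.

(b) Let $(\sigma,\lambda)$ be any test, with $\lambda = \lambda_0 + \sum c_i \omega_i$ and $\lambda_0 \in \ft_G$. Let $I$ be the set of indices at which $r$-boundedness fails, and put $\lambda' = \lambda - \sum_{i \in I} c_i \omega_i$. By \eqref{lip},
$$ \mu_\rho(\sigma,\lambda) - \mu_\rho(\sigma,\lambda') \le \sum_{i \in I} c_i \big( (\theta(\sigma),\omega_i) + \rho N |\omega_i| \big) \le 0 . $$
The reduction to $R_{\lambda'}$ induced by $\sigma$ is $r$-bounded.

(c) Only finitely many triples $(R,\theta(\sigma),\Xi_\sigma)$ arise from $r$-bounded reductions. For each triple, choose one such $\sigma$, divide $\ft_R^+$ into finitely many polyhedral cones on which $w(\sigma,\cdot)$ is linear, and take finite sets of generators of these cones.
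\end{proof}

\begin{proof}[Proof of Theorem \ref{wall}]
(a) Necessity is part of Lemma \ref{key}. For sufficiency we construct a section in general position with respect to all $\rho$-bounded reductions at once.

Since $X$ is irreducible, there is a dense open set $X^\circ$ of points in which all the weights defining $\Pi$ occur. Fix $x \in X^\circ$, and for each $R$ put
$$ O_R = R \cdot \{ h \in G \ | \ h x \in X^\circ \}. $$
This is a dense open subset of $G$. For $h \in O_R$ and $\lambda \in \ft_R^+$, the least value of $\lambda$ on the weights occurring in $hx$ is $m(\lambda)$.

Let $Z$ be the scheme of $\rho$-bounded reductions. Trivialize $P$ over an affine open subset of $\Sigma$, and choose distinct points $z_1,\ldots,z_k$ in it, with $k > \dim Z$. The set
$$ \{ (\sigma,h_1,\ldots,h_k) \in Z \times G^k \ | \ h_j \notin \sigma(z_j) O_R \text{ for all } j \} $$
has dimension at most $\dim Z + k (\dim G - 1) < k \dim G$. So a general $(h_1,\ldots,h_k)$ has the property that for every $\sigma \in Z$ there is a $j$ with $h_j \in \sigma(z_j) O_R$.

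We may take the $h_j$ in the big Bruhat cell, which is an open subset of an affine space. By interpolation there is a rational map $h$ from $\Sigma$ to $G$ with $h(z_j) = h_j$. As $X$ is projective, $z \mapsto h(z) x$ extends to a section $u$ of $P(X)$.

Let $\sigma \in Z$. The generic weight $w(\sigma,\lambda)$ is at most the weight at any single point, and at one of the points $z_j$ that weight is $m(\lambda)$. If $\tau(P) \in -\rho \Pi$, then \eqref{hn} gives
$$ \mu_\rho(\sigma,\lambda) \le (\tau(P),\lambda) + \rho\, m(\lambda) \le 0. $$
By Lemma \ref{finite}(b), $(P,u)$ is $\rho$-semistable.

(b) Let $\rho < \rho_0$ and let $(P,u)$ be $\rho$-semistable. The only point of $\cT_g$ that can lie in $-\rho \Pi$ is $0$. So Lemma \ref{key} gives $\tau(P) = 0$, and more generally
\begin{equation} \label{nowall}
 \mu_\rho(f) = 0 \ \implies \ \deg(f) = 0 \quad \text{for every test } f.
\end{equation}
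A test of degree zero has $\rho\, w = \mu_\rho \le 0$. Hence $(P,u)$ is $0$-semistable.

Conversely, let $(P,u)$ be $0$-semistable and $0 < r < \rho_0$. Take the tests $f_j$ of Lemma \ref{finite}(c). By \eqref{hn}, each satisfies either $\deg(f_j) < 0$, or $\deg(f_j) = 0$ and $w(f_j) \le 0$. So the set of $\rho \in (0,r]$ for which $(P,u)$ is $\rho$-semistable is an interval $(0,\rho_1]$ with $\rho_1 > 0$. If $\rho_1 < r$, some $f_j$ has $\mu_{\rho_1}(f_j) = 0$ and $w(f_j) > 0$. Then $\deg(f_j) \neq 0$, contradicting \eqref{nowall}. Thus $(P,u)$ is $r$-semistable.

The two conditions therefore define the same open substack of the stack of all nodal gauged maps. The obstruction theory, the evaluation maps and the forgetful map are restricted from that stack, so the invariants agree.

(c) Since the infimum \eqref{rho0} is attained and $\Pi$ is $W$-invariant, there is a bundle $P$ with $0 \neq \tau(P) \in -\rho_0 \Pi$. By (a) it carries a $\rho_0$-semistable map, which cannot be $0$-semistable.
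\end{proof}

\subsection{Vortices of small area}

\begin{proof}[Proof of Theorem \ref{limit}(a)]
By \eqref{vortex}, $\sup |F_{A_\nu}| \le \rho_\nu \sup |\Phi| \to 0$. By Uhlenbeck compactness \cite[Theorem A]{KW}, after gauge transformations a subsequence of $A_\nu$ converges weakly in $W^{1,p}$ to a flat connection $A$, which we may take to be smooth. By the local slice theorem \cite[Theorem F]{KW} we may assume that $a_\nu = A_\nu - A$ satisfies $d_A^* a_\nu = 0$, is bounded in $W^{1,p}$, and tends to zero in $L^p$, hence in $C^0$. Then $d_A a_\nu = F_{A_\nu} - \hh [a_\nu \wedge a_\nu] \to 0$ in $L^p$. The elliptic estimate for $d_A + d_A^*$ gives $a_\nu \to 0$ in $W^{1,p}$.

Since $A$ is flat, $\omega$ induces a closed two-form on $P(X)$. Adding the area form of $\Sigma$ gives a symplectic form compatible with $J_A$. Its integral over $u_\nu$ is $\lan [\omega_K], d \ran + 1$. As $J_{A_\nu} \to J_A$ uniformly, this form tames the $J_{A_\nu}$ uniformly for large $\nu$, so the areas of the $u_\nu$ are bounded.

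Gromov compactness holds for stable curves of fixed genus and bounded area in a compact manifold, with uniformly convergent continuous almost complex structures \cite[Theorem 1.1]{IS}. So a subsequence converges to a stable $J_A$-holomorphic map $u$. Its domain has arithmetic genus $g$ and degree one over $\Sigma$. Hence $(A,u)$ is a flat pair.

Let $\alpha_\nu$ be the harmonic part of $a_\nu$. Applying $\pi_A$ to \eqref{vortex} and using Lemma \ref{exact} gives
\begin{equation} \label{balance}
 q_A(\alpha_\nu) + \rho_\nu\, \phi_A(u_\nu) = 0 .
\end{equation}
By Proposition \ref{image}, $\phi_A(u_\nu)$ lies in the linear subspace $\fc_A^\perp$. So does its limit $\phi_A(u)$. By Proposition \ref{image} again, $(A,u)$ is a zero-area vortex.
\end{proof}

\section{Approximation by vortices of small area}

\subsection{Regular zero-area vortices}

\begin{proof}[Proof of Theorem \ref{limit}(c)]
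Let $\alpha$ be as in Definition \ref{regular}, and keep the domain $\hat\Sigma$ of $u$ fixed. Put $t = \sqrt{\rho}$. We look for a vortex $(A + tc, u')$, where $c \in \ker d_A^*$ is of class $W^{1,p}$ and $u'$ is a $W^{1,p}$ section, near $u$, of the pull-back of $P(X)$ to $\hat\Sigma$. Set
$$ \mathcal{N}(c,u') = \hh {*[c \wedge c]} + (u'_0)^* \Phi, $$
$$ \cF_t(c,u') = \Big( {*d_A c} + t (1 - \pi_A) \mathcal{N}(c,u'), \ \ \pi_A \mathcal{N}(c,u'), \ \ \overline\partial_{A + tc}\, u' \Big). $$
The first component takes values in the $L^p$ sections orthogonal to $\fk_A$. In the usual charts given by the exponential map and parallel transport, $\cF_t(c,u')$ is a smooth function of $(t,c,u')$ with values in a Banach space, including at $t = 0$. Since
$$ *F_{A+tc} + t^2 (u'_0)^* \Phi = t\, {*d_A c} + t^2 \mathcal{N}(c,u'), $$
a zero of $\cF_t$ with $t > 0$ gives a $t^2$-vortex.

By \eqref{zero}, $\cF_0(\alpha,u) = 0$. Write a variation of $c$ as $\beta + {*d_A b}$ with $\beta \in \cH_A$ and $b \perp \fk_A$. By Lemma \ref{exact}, the derivative of $\cF_0$ at $(\alpha,u)$ is
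$$ (b,\beta,v) \mapsto \big( -\Delta_A b, \ dq_A(\alpha) \beta + E_u v, \ D_u v \big). $$
This operator is Fredholm, and it is onto by regularity. The implicit function theorem gives zeros $(c_t,u_t)$ of $\cF_t$ within $O(t)$ of $(\alpha,u)$. For small $t$ the map $u_t$ is non-constant on each component on which $u$ is, so it is stable. We obtain polystable $\rho$-vortices converging to $(A,u)$, with connections $A + \sqrt{\rho}\, \alpha + O(\rho)$.
\end{proof}

\subsection{K\"ahler targets} \label{integrable}

Let $J$ be integrable. The action of $K$ extends to a holomorphic action of $G$, and complex gauge transformations act on nodal gauged holomorphic maps. Put
$$ \mathcal{E}_\rho(B,v) = \rho^{-1} {*F_B} + v_0^* \Phi . $$
For a section $\xi$ of $P(\fk)$, the infinitesimal action of $i\xi$ moves $B$ by $\pm {*d_B \xi}$. With the appropriate choice of sign, the derivative of $\mathcal{E}_\rho$ in this direction is, as in \cite{Mu1},
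$$ L_{B,v}\, \xi = \rho^{-1} \Delta_B \xi + l_v \xi, \qquad \text{where} \quad \lan l_v \xi, \xi \ran = \int_\Sigma |\xi_X(v_0)|^2 . $$
Here $l_v$ is a symmetric endomorphism of $P(\fk)$, bounded pointwise by a constant that depends only on $X$.

The next proposition corrects approximate solutions. It assumes no relation between $\rho_\nu$ and the distance from $B_\nu$ to $A$.

\begin{proposition} \label{correct}
Let $(A,u)$ be a flat pair. Let $S$ be the identity component of the stabilizer of $(A,u_0)$, with Lie algebra $\fs \subset \fk_A$. Let $(B_\nu,v_\nu) \to (A,u)$ be nodal gauged holomorphic maps, let $\rho_\nu \to 0$, and put $e_\nu = \mathcal{E}_{\rho_\nu}(B_\nu,v_\nu)$. Suppose that
\begin{enumerate}
\item[(i)] $S$ fixes $(B_\nu,v_{\nu,0})$, and $e_\nu \perp \fs$;
\item[(ii)] $e_\nu$ is bounded in $L^p$, and $\pi_A e_\nu \to 0$.
\end{enumerate}
Then for large $\nu$ there are complex gauge transformations $h_\nu$, tending to the identity in $W^{2,p}$, such that $h_\nu (B_\nu,v_\nu)$ is a polystable $\rho_\nu$-vortex.
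\end{proposition}

\begin{proof}
Let $\cW_k$ be the space of $S$-invariant $W^{k,p}$ sections of $P(\fk)$ orthogonal to $\fs$. If $S$ fixes $(B,v_0)$, then $L_{B,v}$ commutes with $S$, is symmetric, and annihilates $\fs$. So it maps $\cW_2$ to $\cW_0$. It is a compact perturbation of $\rho^{-1} \Delta_A$, hence Fredholm of index zero.

{\em Step 1: a uniform estimate.} Put $\delta = \Vert B - A \Vert_{1,p}$. We claim that there are constants $\delta_0, C > 0$ with the following property. Suppose that $\delta$, $\rho$ and $\int_\Sigma \operatorname{dist}(v_0,u_0)$ are all less than $\delta_0$, and that $\xi \in \cW_2$ and $L_{B,v} \xi = e$. Then
\begin{equation} \label{est}
 \Vert \xi \Vert_{2,p} \le C \big( |\pi_A e| + (\delta + \sqrt{\rho}) \Vert e \Vert_{0,p} \big).
\end{equation}

Write $\xi = \xi_0 + \xi_1$ with $\xi_0 = \pi_A \xi$. We have $\Delta_B \xi = \rho (e - l_v \xi)$ and $\Vert (\Delta_B - \Delta_A) \xi \Vert_{0,p} \le C \delta \Vert \xi \Vert_{2,p}$. The elliptic estimate for $\Delta_A$ on $\fk_A^\perp$ bounds $\Vert \xi_1 \Vert_{2,p}$ by $C(\delta + \rho) \Vert \xi \Vert_{2,p} + C \rho \Vert e \Vert_{0,p}$. For small $\delta_0$ this gives
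\begin{equation} \label{xi1}
 \Vert \xi_1 \Vert_{2,p} \le C (\delta + \rho) |\xi_0| + C \rho \Vert e \Vert_{0,p}.
\end{equation}

The quadratic form $\lan l_u \xi_0, \xi_0 \ran$ on $\fk_A$ has kernel exactly $\fs$, and $\xi_0 \perp \fs$. So for small $\delta_0$ we have $\lan l_v \xi_0, \xi_0 \ran \ge 2c |\xi_0|^2$, with $c > 0$ fixed. Since $l_v$ and $\Delta_B$ are non-negative,
$$ c |\xi_0|^2 - C \Vert \xi_1 \Vert_{2,p}^2 \le \lan l_v \xi, \xi \ran \le \lan e, \xi \ran \le |\pi_A e|\, |\xi_0| + C \Vert e \Vert_{0,p} \Vert \xi_1 \Vert_{2,p}. $$
Substituting \eqref{xi1} and shrinking $\delta_0$ once more,
$$ |\xi_0|^2 \le C \big( |\pi_A e| + (\delta + \rho) \Vert e \Vert_{0,p} \big) |\xi_0| + C \rho \Vert e \Vert_{0,p}^2 . $$
Together with \eqref{xi1} this proves \eqref{est}. In particular $L_{B,v} : \cW_2 \to \cW_0$ is injective, hence invertible, at all $S$-fixed pairs in this region.

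{\em Step 2: a continuity method.} By (i), $e_\nu \in \cW_0$. On the Banach Lie group of $W^{2,p}$ complex gauge transformations commuting with $S$, consider the ordinary differential equation
$$ \dot h_s h_s^{-1} = i \xi_s, \qquad \xi_s = - L_{h_s(B_\nu,v_\nu)}^{-1}\, e_\nu, \qquad h_0 = 1, $$
with $\rho = \rho_\nu$. Its right side is smooth as long as $h_s(B_\nu,v_\nu)$ lies in the region of Step 1. Along a solution,
$$ \mathcal{E}_{\rho_\nu}\big(h_s(B_\nu,v_\nu)\big) = (1-s)\, e_\nu . $$

Put $\delta(s) = \Vert h_s B_\nu - A \Vert_{1,p}$ and $\epsilon_\nu = |\pi_A e_\nu| + \sqrt{\rho_\nu}$. By (ii) and \eqref{est},
$$ \Vert \xi_s \Vert_{2,p} \le C (\epsilon_\nu + \delta(s)), \qquad \delta(s) \le \delta(0) + C \int_0^s \Vert \xi_{s'} \Vert_{2,p}\, ds', $$
with $C$ independent of $\nu$. By Gronwall's inequality, $\delta(s)$, $\Vert \xi_s \Vert_{2,p}$ and $\Vert h_s - 1 \Vert_{2,p}$ are at most $C (\epsilon_\nu + \delta(0))$ for $s \le 1$. This bound tends to zero with $\nu$. Also $\int_\Sigma \operatorname{dist}(v_{\nu,0},u_0) \to 0$. So for large $\nu$ the solution has bounded speed and stays away from the boundary of the region of Step 1, and it therefore exists on $[0,1]$. Take $h_\nu = h_1$.
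\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
(a) Apply Proposition \ref{correct} to the constant sequence $(A,u)$ and any $\rho_\nu \to 0$. Here $e_\nu = u_0^* \Phi$ has $\pi_A e_\nu = 0$, so (i) and (ii) hold. In genus zero every zero-area vortex has $\phi_A(u) = 0$. Conversely, every small-area limit is a zero-area vortex, by passing to the limit in \eqref{balance}.

(b) Suppose that $(A,u_0)$ has finite stabilizer and that $-\phi_A(u) = \lim t_\nu q_A(\alpha_\nu)$, with $v_\nu$ as in Definition \ref{cone}. Put $\rho_\nu = 1/t_\nu$ and $B_\nu = A(\alpha_\nu)$. By \eqref{kur},
$$ e_\nu = t_\nu q_A(\alpha_\nu) + v_{\nu,0}^* \Phi . $$
This is bounded, and $\pi_A e_\nu \to 0$. Condition (i) is vacuous. By Proposition \ref{correct}, $(A,u)$ is a small-area limit.

Now let $(A,u)$ be the limit of $\rho_\nu$-vortices $(A_\nu,u_\nu)$ with $\rho_\nu \to 0$. We may assume that they are in Coulomb gauge relative to $A$. Let $\alpha'_\nu$ be the harmonic part of $A_\nu - A$. For $W^{2,p}$ sections $\zeta_1,\zeta_2$ of $P(\fk)$ orthogonal to $\fk_A$, put $\zeta = \zeta_1 + i \zeta_2$ and
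$$ \Psi(B,\zeta) = \big( d_A^* (e^\zeta B - A), \ (1 - \pi_A) {*F_{e^\zeta B}} \big). $$
The derivative of $\Psi$ in $\zeta$ at $(A,0)$ is $(\pm \Delta_A \zeta_1, \pm \Delta_A \zeta_2)$, an isomorphism. By \eqref{vortex}, $\Psi(A_\nu,0) = O(\rho_\nu)$ in $L^p$. The implicit function theorem gives $\zeta_\nu = O(\rho_\nu)$ in $W^{2,p}$ with $\Psi(A_\nu,\zeta_\nu) = 0$.

By \eqref{slice}, $e^{\zeta_\nu} A_\nu = A(\alpha_\nu)$ for some $\alpha_\nu = \alpha'_\nu + O(\rho_\nu)$. Moreover $(A(\alpha_\nu), e^{\zeta_\nu} u_\nu) \to (A,u)$. Since $q_A$ is quadratic and $\alpha'_\nu \to 0$, we have $q_A(\alpha_\nu) = q_A(\alpha'_\nu) + o(\rho_\nu)$. By \eqref{balance}, $\rho_\nu^{-1} q_A(\alpha_\nu) \to -\phi_A(u)$. Hence $-\phi_A(u) \in \cC(A,u)$.

The last assertion of the theorem is Example \ref{notlimit}.
\end{proof}

\section{Examples}

In the first two examples $K = SU(2)$, $g \ge 1$, and $A$ is the trivial connection. Thus $\fk_A = \fk$ and $\fc_A = 0$. We regard $S^2 = \PP^1$ as an adjoint orbit.

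\begin{example}[Limits with non-zero average moment map]
Let $X = \PP^1$ and let $u: \Sigma \to \PP^1$ be holomorphic of degree at least $g+1$. Then $u^* TX$ has degree greater than $2g-2$, so $D_u$ is onto. Composing with a M\"obius transformation that moves most of the sphere close to one point, we can arrange $\int_\Sigma u^* \Phi \ne 0$.

The pair $(A,u)$ is a regular zero-area vortex. For $g \ge 2$ this follows from Proposition \ref{image}. For $g = 1$ it holds because $q_A$ is the bracket of $\mathfrak{su}(2)$, which is a submersion wherever it is non-zero. So $(A,u)$ is a small-area limit, and the genus zero limiting equation fails in every positive genus. By \eqref{moment}, any approximating vortices satisfy $\Vert A_\nu - A \Vert_{L^2} \ge c \sqrt{\rho_\nu}$ for some $c > 0$. The order $\sqrt{\rho}$ found in the proof of Theorem \ref{limit}(c) is therefore sharp.
\end{example}

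\begin{example}[Zero-area vortices that are not limits] \label{notlimit}
Let $X = S^2 \times S^2$ with $\Phi(x_1,x_2) = x_1 + x_2$. Let $u$ be the constant map with value $(x_1,x_2)$, where $x_1 \ne \pm x_2$. Its stabilizer is $\{\pm 1\}$, and $(A,u)$ is a zero-area vortex because $\fc_A = 0$. Vortices converging to it would eventually have homology class zero. By \eqref{energy} they would satisfy $u_{\nu,0}^* \Phi \equiv 0$. This is impossible, since $x_1 + x_2 \neq 0$.
\end{example}

\begin{example}[The threshold for projective space]
Let $G = SL_n$, $n \ge 2$, act on $X = \PP(\C^n)$, and give $\ft = \{ t \in \R^n \, | \, \sum t_i = 0 \}$ the standard inner product. Then $-\rho \Pi = \{ t \in \ft \, | \, \max t_i \le \rho/n \}$. By Theorem \ref{wall}(a), a vector bundle with trivial determinant carries a $\rho$-semistable gauged map if and only if all its subbundles have slope at most $\rho/n$. The least possible positive maximal slope is $1$ if $g = 0$, and $1/(n-1)$ if $g \ge 1$. Hence $\rho_0 = n$ in genus zero and $\rho_0 = n/(n-1)$ in positive genus.
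\end{example}

\begin{example}[Abelianization fails in positive genus] \label{abel}
The formula of \cite[Theorem 1.3]{GW} expresses a small-area invariant for $G$ as a sum of twisted invariants for $T$, over the classes lying above $d$. Let $G = PGL_2$, let $X$ be a point with trivial linearization, and let $d$ be the non-zero element of $H_2(BG,\Z) = \Z/2$. Every $T$-bundle lying above $d$ has odd degree, so it is unstable for all $\rho$. The abelian side is therefore zero.

For $g \ge 1$ the semistable $G$-bundles of class $d$ are stable, and they form a non-empty smooth proper Deligne-Mumford stack $\mathcal{B}$ of dimension $n = 3g-3$. The class $c = \operatorname{ch}_2(\fg) \in H^4(BG,\mathbb{Q})$ gives a class on $\mathcal{B} \times \Sigma$. Its integral $\kappa$ over $\Sigma$ is a non-zero multiple of the K\"ahler class of $\mathcal{B}$ \cite{AB}. The invariant with $n$ insertions of $c$ is $\int_{\mathcal{B}} \kappa^n$, which is not zero.
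\end{example}

\end{document}
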